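# The canonical map of the moduli space of abelian surfaces with a $(1,p^2)$ polarisation

Claude

*Autonomous unpublished manuscript*

Gritsenko and Sankaran proved in [GS], improving on [O'G], that the moduli space of abelian surfaces with a polarisation of type $(1,p^2)$ is of general type for every prime $p\ge 11$. Thus its $n$-canonical map is birational for large $n$. We prove that for every $p\ge 11$ the canonical map is already generically finite and the $n$-canonical map is birational for all $n\ge 4$. For $p>600$ we reach the best possible value of $n$: **the canonical map itself is birational**. The same holds for polarisations of type $(1,t)$ for all but finitely many $t$. For $11\le p<600$ the cases $n\le 3$ are left open.

## 1. Methods

Write $\mathcal A_t$ for the moduli space of complex $(1,t)$-polarised abelian surfaces, $t>1$, and $X$ for a smooth projective model of it. Let $\iota$ be the involution sending a surface to its dual, and put $\mathcal A_t^+=\mathcal A_t/\iota$.

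Gritsenko's lifting [G1] gives a canonical form on $X$ for all but twenty values of $t$. The general type theorems of [GS], and of [S] and [E] for prime $t$, use powers of a cusp form of weight 2 and count $n$-canonical forms for large $n$. For an arbitrary threefold of general type with $p_g\ge4$, the $n$-canonical map is birational when $n\ge5$ [C]. Canonical embeddings of locally symmetric varieties are known high up in towers of coverings [Y], but that method needs a large injectivity radius, and every paramodular group has torsion. We know of no earlier case in which the canonical map of $\mathcal A_t$ has been shown to be birational.

Generic finiteness comes from a Jacobian calculation with four explicit lifts (§3). For birationality we start from Beauville's trace argument [Be]. If the canonical map has degree greater than 1, then any divisor has a companion in the same fibres, along which canonical forms vanish no faster. We apply this to a well chosen boundary divisor. Two kinds of cusp form then locate the companion. One is a Borcherds product which vanishes to high order on our divisor but has multiplicity at most 9 in the interior. The others are lifts with prescribed small Fourier coefficients. Together they show that the companion can only be the image under $\iota$.

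## 2. Modular forms

Put $L=2U\oplus\langle-2t\rangle$, where $U$ is the hyperbolic plane, and let $\mathcal D$ be a component of its period domain. Let $\widetilde{\rm O}^+(L)$ be the group of isometries that preserve $\mathcal D$ and act trivially on $L^\vee/L$. Then
$$\mathcal A_t=\widetilde{\rm SO}^+(L)\backslash\mathcal D,\qquad \mathcal A_t^+=\widetilde{\rm O}^+(L)\backslash\mathcal D$$
(see [GH, §1] and [GN, §1.3]).

By a *cusp* we mean a primitive isotropic vector $e\in L$. Put $M_e=(L\cap e^\perp)/\mathbb Ze$. Normalising the period $z$ by $(z,e)=1$ realises $\mathcal D$ as a tube domain, with $\operatorname{Im}z$ in one component $C_e$ of the positive cone of $M_e\otimes\mathbb R$. For $x\in(L^\vee\cap e^\perp)/\mathbb Ze$ we write $\mathbf q^x=\exp 2\pi i(x,z)$. We write $x\in C_e$ if the image of $x$ lies there. By Freitag's theorem [F, Satz III.2.6], the canonical forms on $X$ are the forms $F\,dz$ with $F$ a cusp form of weight 3 for $\widetilde{\rm SO}^+(L)$.

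At the standard cusp $M_e$ is $M=U\oplus\langle-2t\rangle$. We write elements of $M^\vee$ as integer triples $x=(n,r,m)$, so that $x^2=2nm-r^2/2t$ and $\mathbf q^x=q^n\zeta^r\xi^m$.

Let $\phi=\sum c(n,r)q^n\zeta^r$ be a Jacobi cusp form of weight 3 and index $t$. Its coefficients define an odd function $c(x)$ on the vectors $x\in L^\vee$ of positive norm: $c(x)=c(n,r)$ if $x$ has the same norm and the same class in $L^\vee/L$ as $(n,r,1)$.

**Proposition 2.1.** ([G1], [Bo1, Theorem 14.3]) *There is a cusp form of weight 3 for $\widetilde{\rm O}^+(L)$, the lift of $\phi$, whose expansion at any cusp $e$ is, up to a nonzero constant,*
$$\sum_{x\in C_e}c(x)\sum_{k\ge1}k^2\,\mathbf q^{kx}.$$

The canonical forms given by lifts change sign under $\iota$.

**Proposition 2.2.** *Let $x\in L^\vee$ with $0<x^2<1/12$. There is a lift $F_x$ such that $c(x)=1$, and $c(x')=0$ whenever $0<x'^2<1/12$ and $x'\not\equiv\pm x \bmod L$.*

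*Proof:* A vector with norm in this range is not congruent to its negative, and its class determines its norm. So we must show that the functionals $c(x')$, one for each such pair of classes $\pm x'$, are linearly independent.

Regard $\phi$ as a vector-valued cusp form of weight $5/2$ [EZ, §5]. By Serre duality [Bo2, Theorem 3.1], a linear relation is the principal part of a weakly holomorphic form $(\psi_r)$ of weight $-1/2$ for the dual representation. Its poles have order less than $1/24$. Hence $\sum_r|\eta\psi_r|^2$ is subharmonic, invariant under ${\rm SL}(2,\mathbb Z)$, and tends to 0 at infinity. It vanishes by the maximum principle. ∎

Put $P=A_2^3$ and $\Lambda=2U\oplus P(-1)$. Call the elements of $(A_2^\vee\setminus A_2)^3$ *holes*. They represent exactly the nonzero isotropic classes of $\Lambda^\vee/\Lambda$. Choose $w_1,w_2\in A_2^\vee$ such that $w_1$, $w_2$ and $w_3=w_1+w_2$ have norm $2/3$. With $\vartheta$ the odd Jacobi theta function, the theta quark of [GSZ] is
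$$\theta(\tau,\mathfrak z)=\eta(\tau)^{-1}\prod_{i=1}^3\vartheta(\tau,w_i\cdot\mathfrak z)=\sum_{w\in A_2^\vee\setminus A_2}\pm\, q^{|w|^2/2}e^{2\pi i\,w\cdot\mathfrak z}.$$

**Proposition 2.3.** ([G2], [GPY, §8]) *The lift $\Theta=\xi\,\theta\otimes\theta\otimes\theta+O(\xi^2)$ is a modular form of weight 3 for $\widetilde{\rm O}^+(\Lambda)$. It is a Borcherds product. Its divisor is the sum, with multiplicity one, of the mirrors $r^\perp$ with $r\in\Lambda^\vee$ and $r^2=-2/3$.*

We call these vectors $r$ *roots*.

**Lemma 2.4.** *A negative definite subspace contains at most nine pairs of roots $\pm r$.*

*Proof:* The roots fall into three pairs of classes in $\Lambda^\vee/\Lambda$. Two distinct roots in one class have product congruent to $-2/3$ modulo 1, and less than $2/3$ in absolute value. The product is therefore $1/3$, so they meet at $120^\circ$. Hence each class contains at most three. ∎

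Let $v\in P$ with $|v|^2=2t$. Denote by $a_i$, $b_i$ and $s_i=a_i+b_i$ the products of its $i$th component with $w_1,w_2,w_3$. The $a_i,b_i$ may be any integers with $\sum(a_i^2+a_ib_i+b_i^2)=t$. Put $\rho=s_1+s_2+s_3$.

The vector $v$ embeds $L$ in $\Lambda$, and $\Theta$ restricts to the lift $G_v$ of
$$\phi_v=\eta^{-3}\prod_{i=1}^3\vartheta(\tau,a_iz)\,\vartheta(\tau,b_iz)\,\vartheta(\tau,s_iz)=\sum_{\text{holes }w}\pm\, q^{|w|^2/2}\zeta^{w\cdot v}.$$
This is nonzero if all the $a_i,b_i$ are positive. It is a cusp form if the line $\mathbb Rv$ contains no hole. If $kv$ is a hole, then $ks_i\in\pm\frac13+\mathbb Z$ for each $i$, and $k^2t\in\mathbb Z$. So there is no hole on $\mathbb Rv$ if $3\nmid t$, or if $3\mid s_1$ and $3\nmid s_2$.

**Lemma 2.5.** *Let $s_1,s_2,s_3$ be integers, not all of the same parity, such that*
$$D=4t-\rho^2-\sum_{i<j}(s_i-s_j)^2\ge0.$$
*Then there is a vector $v$ of norm $2t$ with these $s_i$ and with $\sum(a_i-b_i)^2=D$.*

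*Proof:* We need integers $d_i\equiv s_i \bmod 2$ with $\sum d_i^2=4t-3\sum s_i^2=D$. Modulo 4, $D$ is the number of odd $s_i$, which is 1 or 2. So $D$ is a sum of three squares, and the right number of them are odd. ∎

## 3. Independent canonical forms

Suppose the $a_i,b_i$ are positive. Arrange the nine numbers $a_i,b_i,s_i$ as $g_1\ge\dots\ge g_9$, and put $g(v)=g_1$ and $\sigma(v)=g_1+g_2+g_3$.

**Lemma 3.1.** *The forms $G_{v_1},\dots,G_{v_4}$ define a dominant map to $\mathbb P^3$ if*

1. *$g_3>g_4$ and $g_2+g_3>g_1$ for $v_1$;*
2. *$g(v_2)>g(v_j)$ for $j\neq2$;*
3. *$\sigma(v_1)\ge\sigma(v_2)$, and $\sigma(v_1)>\sigma(v_j)$ for $j=3,4$;*
4. *$\rho(v_3)\ne\rho(v_4)$.*

*Proof:* Write $\phi_v=\sum_{n\ge1}\phi_n(\zeta)q^n$. The triple product formula gives
$$\phi_v=q\,\phi_1\prod_{n\ge1}\Big((1-q^n)^6\prod_{j=1}^9(1-q^n\zeta^{g_j})(1-q^n\zeta^{-g_j})\Big),\qquad\phi_1=\prod_{j=1}^9(\zeta^{g_j/2}-\zeta^{-g_j/2}).$$
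The lift is symmetric in $q$ and $\xi$. In the coordinates $\zeta$, $S=q+\xi$ and $Q=q\xi$ it is
$$G_v=Q\,\big(\phi_1+S\phi_2+Q\chi+\text{terms of degree}\ge2\text{ in }S,Q\big),$$
where $\chi=\phi_4(\zeta)+4\phi_1(\zeta^2)-2\phi_3(\zeta)$. So it is enough to show that the four rows
$$\big(1,\ \zeta\phi_1'/\phi_1,\ \phi_2/\phi_1,\ \chi/\phi_1\big)$$
have nonzero determinant.

Let $\zeta\to\infty$. The second entry tends to $\rho$, and the third has degree exactly $g_1$. The fourth has degree at most $\sigma$, because $\sigma\ge2g_1$ and $\sigma\ge\rho$. Under condition 1 its coefficient of $\zeta^\sigma$ is $-1$ if $\sigma>\rho$, and $3$ if $\sigma=\rho$.

Expand the determinant along the last two columns. By conditions 2 and 3, the only term of degree $g(v_2)+\sigma(v_1)$ takes its third entry from $v_2$ and its fourth from $v_1$. Its coefficient is a nonzero multiple of $\rho(v_3)-\rho(v_4)$. ∎

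**Proposition 3.2.** *If $t=p^2$ with $p\ge11$ prime, then the lifts span a space of dimension at least 5 and define a generically finite map on $X$.*

*Proof:* Every $G_v$ is a cusp form, since $3\nmid t$.

Suppose first that $p\ge37$. We construct five vectors by Lemma 2.5. For $v_1,v_3,v_4$ take $\rho=2p-1$, $2p-2$, $2p-3$ respectively, with $(s_1,s_2,s_3)$ of the form $(s+1,s,s)$, $(s+1,s+1,s)$ or $(s+1,s,s-1)$. For $v_2$ add $(2,0,-2)$ to the triple of $v_1$, and for $v_5$ add $(4,-2,-2)$ to it.

For the first four vectors we have $|a_i-b_i|<2s_3-s_1$. This follows from
$$\sqrt{4p}<\tfrac{2p-28}3\ \ (\text{for }v_1,v_2),\qquad\sqrt{8p}<\tfrac{2p-11}3\ \ (\text{for }v_3),\qquad\sqrt{12p}<\tfrac{2p-8}3\ \ (\text{for }v_4),$$
where the last case uses $3\nmid 2p-3$. Thus $0<a_i,b_i<s_3$, so $g=s_1$ and $\sigma=\rho$, and Lemma 3.1 applies.

For $v_5$ the $a_i,b_i$ are also positive. The degree $\rho+g$ of $\phi_2$ is larger for $v_5$ than for the other four vectors, so the five forms are linearly independent.

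For the smaller primes we use the table below. Each entry lists the three pairs $a_i,b_i$, followed by $[\rho,g,\sigma]$, or by $[\rho]$ in the last column. In each row Lemma 3.1 applies to the first four entries. The five degrees $\rho$ of $\phi_1$ are distinct, which gives linear independence.

| $p$ | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ |
|---|---|---|---|---|---|
| 11 | 1,1; 3,3; 1,9 [18,10,25] | 1,1; 1,2; 1,10 [16,11,24] | 2,5; 2,5; 1,6 [21,7,21] | 1,4; 1,6; 1,7 [20,8,22] | 1,1; 3,3; 5,6 [19] |
| 13 | 1,1; 5,5; 1,9 [22,10,29] | 1,1; 3,3; 3,10 [21,13,29] | 4,4; 4,4; 1,8 [25,9,25] | 2,5; 1,7; 1,8 [24,9,25] | 1,1; 1,1; 3,11 [18] |
| 17 | 1,1; 5,5; 1,14 [27,15,39] | 1,1; 1,1; 6,13 [23,19,38] | 4,7; 4,7; 2,9 [33,11,33] | 5,5; 2,9; 1,10 [32,11,32] | 1,1; 1,3; 8,11 [25] |
| 19 | 1,1; 3,9; 1,15 [30,16,43] | 1,1; 3,3; 10,11 [29,21,42] | 6,6; 2,10; 5,8 [37,13,37] | 3,8; 3,9; 2,11 [36,13,36] | 1,1; 1,4; 8,13 [28] |
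| 23 | 1,1; 7,10; 1,17 [37,18,52] | 1,1; 1,13; 1,18 [35,19,51] | 7,8; 6,9; 3,12 [45,15,45] | 5,9; 3,12; 3,12 [44,15,44] | 1,1; 2,3; 1,22 [30] |
| 29 | 1,1; 10,11; 1,22 [46,23,66] | 1,1; 4,13; 1,24 [44,25,66] | 8,11; 7,12; 5,14 [57,19,57] | 5,13; 5,14; 5,14 [56,19,56] | 1,2; 1,4; 1,28 [37] |
| 31 | 1,1; 1,17; 1,25 [46,26,69] | 1,1; 3,3; 1,30 [39,31,67] | 7,13; 7,13; 7,14 [61,21,61] | 10,10; 5,15; 4,16 [60,20,60] | 3,3; 3,6; 1,29 [45] |

This completes the proof. ∎

## 4. Orders of vanishing at the boundary

Consider a dominant rational map to $\mathcal A_t$ from a smooth threefold, near a general point of a divisor $u=0$, with local coordinates $(u,y_1,y_2)$. After $u$ is replaced by a root of itself, the map lifts to a smooth toroidal compactification of a neat cover [AMRT]. In the tube domain of a suitable cusp $e$ it therefore has the form
$$z(u,y)=\frac{\log u}{2\pi i}\,N+z_0(u,y),\qquad N\in M_e\cap\overline{C}_e,$$
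with $z_0$ holomorphic. We call this a *germ*. It is centred in the interior if $N=0$, over a boundary curve if $N\neq0$ is isotropic, and over a boundary point if $N^2>0$.

Let $\nu(F)$ be the order in $u$ of $F(z(u,y))$. Let $\alpha\ge0$ be the order in $u$ of the 3-form $dz$ relative to $\frac{du}u\wedge dy_1\wedge dy_2$. The canonical form $F\,dz$ then has order $\nu(F)+\alpha-1$.

If $N^2>0$ and $x_1,x_2$ lie in the closed positive cone, then decomposing along $N$ and $N^\perp$ gives
$$x_1^2\le\frac{(x_1,N)^2}{N^2},\qquad0\le(x_1,x_2)\le\frac{2(x_1,N)(x_2,N)}{N^2}.\tag{1}$$
Put $R(N)=\sqrt{N^2/12}$. Call a vector $x\in C_e$ of $(L^\vee\cap e^\perp)/\mathbb Ze$ *low* if $(x,N)<R(N)$. By (1), a low vector has norm less than $1/12$.

**Lemma 4.1.** *Suppose $N^2>0$.*

*(a) If $x_1,x_2\in C_e$ satisfy $x_1\equiv\pm x_2\bmod L$ and $(x_i,N)<2R(N)$, then $x_1=x_2$.*

*(b) Let $x\in L^\vee$ with $0<x^2<1/12$. If there is a low $x_1\equiv\pm x\bmod L$, then $x_1$ is the unique exponent of $F_x$ having least product with $N$, and $\nu(F_x)=(x_1,N)$. Otherwise $\nu(F_x)\ge R(N)$.*

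*Proof:* (a) By (1) we have $0<(x_1+x_2)^2<2$, so $x_1+x_2\notin L$. Hence $x_1-x_2\in L$, and $x_1^2=x_2^2$. The even integer $(x_1-x_2)^2$ is at most 0 by the reverse Cauchy–Schwarz inequality, and is greater than $-2$ by (1). So it is 0. Equality in Cauchy–Schwarz gives $x_1-x_2\in L\cap\mathbb Qe=\mathbb Ze$.

(b) This follows from (a) and Propositions 2.1 and 2.2. ∎

For the rest of this section let $v\in P$ be primitive, with $G_v\neq0$ and with no hole on $\mathbb Rv$. Then $L$ is primitive in $\Lambda$, and $L\otimes\mathbb Q$ contains no isotropic vector of $\Lambda^\vee\setminus\Lambda$. In particular $(e,\Lambda)=\mathbb Z$ for every cusp $e$ of $L$. By Eichler's criterion, $e$ is equivalent under $\widetilde{\rm O}^+(\Lambda)$ to the standard cusp of $\Lambda$. So $M_e$ is a primitive sublattice of
$$(\Lambda\cap e^\perp)/\mathbb Ze\cong U\oplus P(-1),$$
and $\Theta$ has its standard expansion there. Write vectors of this lattice as $(n,w,m)$, with norm $2nm-|w|^2$.

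Let $\mu(N)$ be the least value of $(\lambda,N)$ over the exponents $\lambda$ of $\Theta$. Call a vector *standard* if it is obtained from $f_\infty=(1,0,0)$ by reflections in vectors of norm $-2$. These reflections preserve $\Theta$, so $\mu(f)=1$ for every standard $f$. By (1), if $N^2>0$ then
$$\mu(N)\ge\frac{N^2}{2(f,N)}\qquad\text{for every standard }f.\tag{2}$$

Put $f_w=(|w|^2/2,\,w,\,1)$. If $w\in P$ then $f_w$ is standard, being the reflection of $f_\infty$ in $f_w-f_\infty$. If $w$ is a hole then $f_w$ is an exponent of $\Theta$.

**Lemma 4.2.** *Let $0\ne N\in M_e\cap\overline C_e$. If $N^2=0$, then $N$ is a multiple of a standard vector. If $N^2>0$, there is a standard $f$ such that, with $\tau=(f,N)$,*
$$\mu(N)\le\frac{N^2}{2\tau}+\min\Big(\tau,\frac{N^2}{2\tau}\Big).$$

*Proof:* Choose a standard $f$ minimising $\tau$. We may assume $f=f_\infty$. If $\tau=0$ then $N$ is a multiple of $f$. Otherwise there is $w_0\in P\otimes\mathbb R$ with
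$$N=\tau f_{w_0}+\frac{N^2}{2\tau}f_\infty,\qquad\text{and then}\qquad(f_w,N)=\frac{N^2}{2\tau}+\frac\tau2|w-w_0|^2.$$

Let $D_0$ and $D_1$ be the squared distances from $w_0$ to $P$ and to the set of holes. The plane $A_2\otimes\mathbb R$ is tiled by right-angled triangles whose hypotenuse has squared length $2/3$ and joins a point of $A_2$ to a point of $A_2^\vee\setminus A_2$. Hence $D_0+D_1\le2$.

Minimality of $\tau$ gives $N^2/2\tau+\tau D_0/2\ge\tau$. Therefore
$$\tau D_1/2\le\tau-\tau D_0/2\le\min(\tau,N^2/2\tau).$$
Taking for $w$ the nearest hole proves the inequality. If $N^2=0$ it also shows that $w_0$ is a hole. Then $f_{w_0}$ is an isotropic vector of $\Lambda^\vee\setminus\Lambda$ in $L\otimes\mathbb Q$, which is impossible. ∎

**Proposition 4.3.** *For every germ, $\mu(N)\le\nu(G_v)\le\mu(N)+9\alpha$.*

*Proof:* We claim that along the germ $\Theta$ is the product of $u^{\mu(N)}$, a unit, and local equations of at most nine mirrors.

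- If $N=0$, this follows from Proposition 2.3 and Lemma 2.4.
- If $N\ne0$ is isotropic, we may assume $N=kf_\infty$ by Lemma 4.2. The product formula gives $\Theta=\xi\,(\theta\otimes\theta\otimes\theta)(1+O(\xi))$, and the nine theta factors have simple zeros.
- If $N^2>0$, use the Borcherds product $\mathbf q^{\lambda_0}\prod(1-\mathbf q^\lambda)^{m(\lambda)}$ for a Weyl chamber whose closure contains $N$. Here $(\lambda_0,N)=\mu(N)$, and the factors with $(\lambda,N)>0$ multiply to a unit. The remaining factors are $1-\mathbf q^r$, one for each pair of roots $\pm r$ orthogonal to $N$. There are at most nine, by Lemma 2.4.

No mirror contains $\mathcal D$, since $G_v\ne0$. So an equation of a mirror through the centre of the germ is part of a coordinate system on the tube domain. If $N\ne0$ it can be taken to be affine linear. If it vanishes to order $k$ in $u$, its differential is $u^k$ times a logarithmic form. The differentials of the other two coordinates are logarithmic, so $k\le\alpha$. ∎

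## 5. The fibres of the canonical map

Let $\varphi$ be the canonical map of $X$. The first lemma rests on the argument of [Be, Théorème 3.1].

**Lemma 5.1.** *Suppose $\varphi$ is generically finite of degree $d\ge2$. Let $Y$ be a smooth projective model of its Galois closure, and let $\pi_1,\dots,\pi_d\colon Y\dashrightarrow X$ be the distinct maps with $\varphi\pi_j=\varphi\pi_1$. For every prime divisor $E\subset Y$ there are $j\ne1$ and $\beta\ge0$ such that*
$$\operatorname{ord}_E\pi_j^*\omega=\operatorname{ord}_E\pi_1^*\omega-\beta\qquad\text{for all nonzero }\omega\in H^0(K_X).$$

*Proof:* We have $\pi_j^*\omega=\kappa_j\pi_1^*\omega$, with rational functions $\kappa_j$ independent of $\omega$. The sum $\sum\pi_j^*\omega$ is regular and Galois invariant, so it descends through $\pi_1$ to a canonical form on $X$. Thus multiplication by $\kappa=\sum\kappa_j$ preserves the finite-dimensional space $H^0(K_X)$, and $\kappa$ is constant.

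If $\kappa\ne0$, then $\pi_1^*\omega$ is Galois invariant and every $\kappa_j$ equals 1. If $\kappa=0$, then $\sum_{j\ne1}\kappa_j=-1$. In both cases $\operatorname{ord}_E\kappa_j\le0$ for some $j\neq1$. ∎

**Lemma 5.2.** *Let $t\ge360000$. There is a vector $v$ as in §4, and at the standard cusp there are $N\in M\cap C_e$, a standard vector $f_*$, vectors $T_0,\dots,T_3\in M^\vee\cap C_e$ and a number $h$, such that the three differences $T_i-T_0$ form a basis of $M^\vee$ and*
$$(T_i,N)<h,\qquad N^2>\tfrac{25}2h^2,\qquad N^2>25\,h\,(f_*,N).$$

*Proof:* Let $\rho$ be the largest integer with $\rho^2\le4t-42$, so that $2\sqrt t-\rho<1.02$. Choose $s_1\in3\mathbb Z$ with $-3\le\rho-3s_1\le5$, and put $s_2=s_1+1$ and $s_3=\rho-s_1-s_2$. Then $\sum(s_i-s_j)^2\le42$, so Lemma 2.5 gives a vector $v$. It is primitive and there is no hole on $\mathbb Rv$. Since $|a_i-b_i|<2.1\,t^{1/4}<s_i$, we have $G_v\ne0$.

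Take $f_*=f_w$ with $w=3(w_3,w_3,w_3)\in P$. Its projection to $M^\vee$ is $(9,3\rho,1)$. Let $r(k)$ be the largest integer less than $2\sqrt{kt}$, and put
$$T_0=(9,r(9),1),\quad T_1=(9,r(9)-1,1),\quad T_2=(10,r(10),1),\quad T_3=(19,r(38),2).$$
The differences $T_i-T_0$ form a basis. Define a real vector $N$ by
$$\big((n,r,m),N\big)=\Big(\frac n{3.06}+3.063\,m\Big)\sqrt t-r=\delta(n,m)\sqrt t+\big(2\sqrt{nmt}-r\big),$$
where $\delta(n,m)=(\sqrt n-3.06\sqrt m)^2/3.06+0.003\,m$. Then $N^2=t/510$, and
$$\delta(9,1)<0.0042,\qquad\delta(10,1)<0.0065,\qquad\delta(19,2)<0.0065.$$
Put $h=0.0082\sqrt t$. As $\sqrt t\ge600$, we get $(T_i,N)<h$ and $(f_*,N)<0.0093\sqrt t$. The other two inequalities follow from $25\times0.0082\times0.0093<1/510$.

All the inequalities are strict and homogeneous. So we may perturb $N$ to a rational vector, and then rescale $N$ and $h$. ∎

**Theorem 5.3.** *Let $t\ge360000$. The canonical map of $\mathcal A_t$ is generically finite. It is birational if and only if $p_g(\mathcal A_t^+)>0$.*

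*Proof:* If $p_g(\mathcal A_t^+)=0$, then every canonical form changes sign under $\iota$, so $\varphi\iota=\varphi$. We prove the rest in four steps, using the data of Lemma 5.2. Note that $h<R(N)$, so the $T_i$ are low.

*1. The canonical map near the divisor of $N$.*

Let $E_N$ be the divisor added to the torus $\mathbb T=(M\otimes\mathbb C)/M$ by the ray through $N$. By Lemma 4.1(b),
$$F_{T_i}/F_{T_0}=\mathbf q^{T_i-T_0}\,\varepsilon_i\qquad(i=1,2,3),$$
where $\varepsilon_i$ is holomorphic near $E_N$ and equal to 1 on it. The $T_i-T_0$ form a basis of the characters of $\mathbb T$. So these three ratios are the coordinates of a map $\Psi$ from a neighbourhood of $E_N$ to $\mathbb T\cup E_N$. This map is the identity on $E_N$ and a local isomorphism at each point of $E_N$. In particular $\varphi$ is generically finite.

*2. A second germ.*

Suppose $\varphi$ is not birational. Take a toroidal compactification whose fan contains the ray through $N$. Choose $Y$ in Lemma 5.1 so that it has a divisor $E$ dominating the image of $E_N$ under $\pi_1$, and let $j$ be the index given by the lemma. Near a general point of $E$, after taking a common root of $u$, both $\pi_1$ and $\pi_j$ are germs.

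The germ of $\pi_1$ lies at the standard cusp $e$. After rescaling $N$ and $h$, its vector is $N$. It dominates $E_N$, so its invariant $\alpha$ is zero. We write $\nu$ for its order function.

Denote the data of the germ of $\pi_j$ by $e'$, $N'$, $\nu'$ and $\alpha$, and put $R'=\sqrt{N'^2/12}$. By Lemma 5.1 there is $\beta\geq0$ such that
$$\nu'(F)+\alpha+\beta=\nu(F)\tag{3}$$
for every nonzero cusp form $F$ of weight 3.

*3. The inequality $\alpha+\beta+R'>h$.*

Suppose instead that $\alpha+\beta+R'\le h$. By (2), (3) and Proposition 4.3,
$$\tfrac{25}2h<\frac{N^2}{2(f_*,N)}\le\nu(G_v)\le\mu(N')+10\alpha+\beta.\tag{4}$$
Hence $\mu(N')>\frac{25}2(h-\alpha-\beta)$. By our supposition and by (3), this gives
$$\mu(N')>\tfrac{25}2R',\qquad\mu(N')>\tfrac{25}2\,\nu'(F_{T_0}).\tag{5}$$
In particular $N'\ne0$. Let $f$ be the standard vector given by Lemma 4.2 for $N'$.

Suppose $f\in M_{e'}$. Then every exponent of $F_{T_0}$ has product at least 1 with $f$. If $N'=kf$, this gives $\nu'(F_{T_0})\ge k=\mu(N')$. If $N'^2>0$, then (1) and Lemma 4.2 give
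$$\nu'(F_{T_0})\ge\frac{N'^2}{2(f,N')}\ge\tfrac12\mu(N').$$
Both conclusions contradict (5).

So $f\notin M_{e'}$, and $N'^2>0$. Lift $f$ to $\Lambda$ and write $f=x+x^*$, with $x\in L^\vee\cap e'^\perp$ and $x^*\neq0$ orthogonal to $L$. Then $x^2=-(x^*)^2>0$. Put $\tau=(f,N')=(x,N')$. Lemma 4.2 reads
$$\mu(N')\le 6R'^2/\tau+\min(\tau,\,6R'^2/\tau).\tag{6}$$
The right-hand side decreases with $\tau$ and equals $\frac{25}2R'$ at $\tau=R'/2$. By (5), therefore, $2\tau<R'$. Thus $x$ and $2x$ are both low for $N'$.

By Lemma 4.1(b) and (3),
$$\nu(F_x)=\tau+\alpha+\beta,\qquad\nu(F_{2x})=2\tau+\alpha+\beta.$$
Both numbers are less than $h$, hence less than $R(N)$. So they equal $(x_1,N)$ and $(x_2,N)$ for vectors $x_1\equiv\pm x$ and $x_2\equiv\pm2x$ that are low for $N$. Lemma 4.1(a) gives $x_2=2x_1$. Hence $\alpha=\beta=0$ and $(x_1,N)=\tau$.

With the right sign, $f_1=x_1\pm x^*$ is an isotropic vector of $\Lambda\cap e^\perp$, and $(f_1,N)=\tau$. By (1),
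$$0\le(f_1,f_*)\le2h\,(f_*,N)/N^2<1.$$
So $(f_1,f_*)=0$, and modulo $e$ the vector $f_1$ is a positive integer multiple of $f_*$. Therefore $\tau\ge(f_*,N)$. Now (4) and (6) give $N^2/2\tau\le6R'^2/\tau+\tau$, that is,
$$N^2\le12R'^2+2\tau^2\le\tfrac{25}2R'^2\le\tfrac{25}2h^2.$$
This contradicts Lemma 5.2.

*4. Identification of the second germ.*

By step 3 and (3), we have $0\le\nu'(F_{T_i})<R'$. So $N'^2>0$, and there are vectors $x_i\equiv\epsilon_iT_i\bmod L$, with $\epsilon_i=\pm1$, that are low for $N'$ and satisfy
$$(x_i,N')=(T_i,N)-\alpha-\beta.\tag{7}$$

We have $(x_i,x_k)\equiv\epsilon_i\epsilon_k(T_i,T_k)\bmod1$. By (1), both $(x_i,x_k)$ and $(T_i,T_k)$ lie strictly between 0 and $1/6$. So they are equal, and all the $\epsilon_i$ agree. Changing the signs of $e'$, $N'$ and the $x_i$ if necessary, we may assume $\epsilon_i=1$.

The $T_i$ generate $L^\vee/L$, so $L^\vee=L+\sum\mathbb Zx_i$. Hence $(L,e')=(L^\vee,e')=\mathbb Z$, and $L\cong U\oplus M_{e'}$ with $e'\in U$. The map $T_i\mapsto x_i$ embeds $M^\vee$ isometrically in $M_{e'}^\vee$. It is onto because the determinants are equal. Extend it to an isometry $\gamma$ of $L$ with $\gamma e=e'$. Then $\gamma$ takes $C_e$ to $C_{e'}$ and acts trivially on $L^\vee/L$, so $\gamma\in\widetilde{\rm O}^+(L)$.

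Move the second germ by $\gamma^{-1}$. It now represents $\pi_j$ or $\iota\pi_j$, and $e'=e$ and $x_i=T_i$. By (7), $N-N'$ is orthogonal to every $T_i-T_0$, so $N'=N$.

Both germs therefore extend over $u=0$ with values in $E_N$. They have the same composition with $\Psi$, since $\varphi\pi_j=\varphi\pi_1$ and ratios of lifts are $\iota$-invariant. By step 1 the two germs coincide. As $\pi_j\ne\pi_1$, we conclude that $\pi_j=\iota\pi_1$, and so $\varphi\iota=\varphi$.

Thus $\iota$ acts on $H^0(K_X)$ by a scalar. The lifts show that this scalar is $-1$, so $p_g(\mathcal A_t^+)=0$. ∎

**Proposition 5.4.** *We have $p_g(\mathcal A_t^+)>0$ if $t$ has a prime factor greater than 241, and for all but finitely many other $t$.*

*Proof:* For a prime $t>241$ this is a theorem of Ibukiyama [I].

Let $\Pi$ be a cuspidal automorphic representation of ${\rm PGSp}(4)$ that is holomorphic of weight 3 at infinity, generic at every finite place, and of conductor $t_0$. Let $t$ be a proper multiple of $t_0$, and take a prime dividing $t/t_0$ exactly $k\ge1$ times. By the oldforms theorem [RS, Theorem 7.5.6], the $k$th powers of the two level-raising operators send the local newvector to linearly independent vectors. The local Atkin–Lehner involution exchanges these up to sign. So $\iota$ has both eigenvalues on cusp forms of weight 3 and level $t$, and $p_g(\mathcal A_t^+)>0$.

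For a prime $\ell>241$, Ibukiyama's theorem gives an eigenform of level $\ell$ that is not a lift. By [Sch1] and [Sch2], such a form comes from a cuspidal representation of ${\rm GL}(4)$ and is generic at all finite places. This gives a $\Pi$ of conductor $\ell$.

For a prime $\ell\le241$, take a newform of weight 2, trivial character and $\ell$-power level without complex multiplication. Its symmetric cube is cuspidal [KS] and symplectic. Every member of the corresponding packet for ${\rm PGSp}(4)$ is automorphic (see [Sch1]), so we get a $\Pi$ of $\ell$-power conductor. Every sufficiently large $t$ with no prime factor above 241 is a proper multiple of one of these finitely many conductors. ∎

**Theorem 5.5.** *Let $p\ge11$ be prime. The canonical map of $\mathcal A_{p^2}$ is generically finite, and the $n$-canonical map is birational for every $n\ge4$. If $p>600$, the $n$-canonical map is birational for every $n\ge1$.*

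*Proof:* The first assertion is Proposition 3.2. The last follows from Theorem 5.3 and Proposition 5.4.

For $n\ge4$ we use the usual reduction to a curve, as in [C]. Choose $X$ so that the moving part of the system of lifts is base point free, with class $H$. The map it defines factors through $\mathcal A_{p^2}^+$. By Proposition 3.2 its image is a threefold that is not a linear space. Hence $H^3\ge4$.

Let $B$ be the smooth irreducible curve cut out by two general members of the system. Kawamata–Viehweg vanishing, applied twice, shows that
$$H^0(K_X+3H)\longrightarrow H^0(K_B+H|_B)$$
is onto. The divisor $K_B+H|_B$ is very ample, because $\deg H|_B\ge4$. A general fibre of the map given by the lifts lies on such a curve $B$, so $|K_X+3H|$ separates its points. Since $K_X+2H$ is effective, $|K_X+3H|$ also separates distinct general fibres, and is therefore birational. Finally, $nK_X-(K_X+3H)$ is effective for $n\ge4$. ∎

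Birationality of the canonical map is strictly stronger than general type, even in this family. The space $\mathcal A_{241}$ is of general type [S], but $p_g(\mathcal A_{241}^+)=0$ [I], so its canonical map is not birational. By Theorem 5.3 and Proposition 5.4 there are only finitely many such examples.

**Corollary 5.6.** *The canonical map of $\mathcal A_t$ is birational for all but finitely many $t$. It is birational whenever $t\ge360000$ and $t$ has a prime factor greater than 241.*
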